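\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\title{The strong law on the basilica and bounded automata groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all random walks with sublinear rate of escape on
groups generated by bounded automata: they are the walks with finite first
moment and mean zero in the abelianization. This fails for automata of
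linear activity. On the basilica group we also identify the Poisson boundary
of every walk with finite first moment, and compute the speed of every walk
with finite second moment.
\end{abstract}

\section{Introduction}

By Kolmogorov's strong law, a random walk on $\Z$ escapes at a sublinear
rate exactly when its steps are integrable and have mean zero. On groups of
exponential growth even the simple random walk may escape linearly.
\citet{bv} proved that this does not happen on the basilica group, and
deduced that the group is amenable. Their theorem concerns symmetric walks
supported on the two standard generators and their inverses. Here we show
that Kolmogorov's law holds in full on this group, and on all groups of its
kind.

Let $G$ be a group with a finite symmetric generating set $S$ and word
length $|\cdot|$. Let $Z_n=g_1\cdots g_n$, where the $g_i$ are independent
with law $\mu$. We always assume that the support of $\mu$ generates $G$ as
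a group. Call $\mu$ {\it centered} if $\ev|g_1|<\infty$ and $\ev\phi(g_1)=0$
for every homomorphism $\phi:G\to\R$. Call it {\it Liouville} if all bounded
$\mu$-harmonic functions are constant, that is, if the Poisson boundary is
trivial.

Fix a bounded sequence of integers $d_i\ge2$, and let $T$ be the rooted tree
of words $x_1\ldots x_k$ with $0\le x_i<d_i$. Automorphisms act on the
right, and the {\it section} $g[v]$ is defined by $(vw)g=(vg)(w\,g[v])$. An
automorphism has {\it depth} at most $K$ if it changes only the first $K$
letters of any word. It is of {\it bounded type} if there are a number $K$
and finitely many rays such that its sections at all vertices off these rays
have depth at most $K$. The groups generated by bounded automata in the
sense of \citet{sidki} consist of such automorphisms. They include the
Grigorchuk group, the Hanoi towers group, and the iterated monodromy groups
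of post-critically finite polynomials; see \citet{aamv}.

\begin{theorem}\label{t.slln}
Let $G$ be a finitely generated group of automorphisms of bounded type.
Then $\lim|Z_n|/n=0$ with probability $1$ if and only if $\mu$ is centered.
Every centered $\mu$ is Liouville.
\end{theorem}

The basilica group $B$ acts on the binary tree. Write $(g,h)$ for the
automorphism that fixes the first level and has sections $g,h$ there, and
$\eps$ for the flip of the first letter. Then $B$ is generated by
$$
a=(1,b),\qquad b=(1,a)\eps,
$$
and we take $S=\{a^{\pm1},b^{\pm1}\}$. The exponent sums $\alpha,\beta$ of
$a,b$ are well defined on $B$ and identify its abelianization with $\Z^2$
\citep{gz}. If $\mu$ has finite first moment, put $m_a=\ev\alpha(g_1)$,
$m_b=\ev\beta(g_1)$ and $m_{s^{-1}}=-m_s$.

On $B$ we can also describe the walks that are not centered. Let $\Gamma$ be
the Schreier graph of the orbit of the ray $1^\infty$. Removing $1^\infty$
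leaves four components $\Gamma_s\ni1^\infty s$, $s\in S$. For $\xi\in\Gamma$
let $\omega(\xi)=s$ if $\xi Z_n\in\Gamma_s$ for all large $n$, and let
$\omega(\xi)=*$ if there is no such $s$.

\begin{theorem}\label{t.boundary}
Let $\mu$ be a measure on $B$ with finite first moment. Its Poisson boundary
is the space $(S\cup\{*\})^\Gamma$ with the law of $\omega$. It is trivial
if and only if $m_am_b=0$.
\end{theorem}

\begin{theorem}\label{t.speed}
Let $\mu$ be a measure on $B$ with finite second moment. Then with
probability $1$
$$
\lim |Z_n|/n=|m_a|+|m_b|.
$$
When $m_am_b=0$, a finite first moment suffices.
\end{theorem}

Thus the walk escapes no faster than its image in $\Z^2$, even when its
entropy is positive. For the fractal norm of Bartholdi and Vir\'ag we prove
this formula under a first moment in all cases (Proposition \ref{p.nu}).

Theorem \ref{t.slln} puts no restriction on $\mu$, and it does not extend to
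the next class in Sidki's hierarchy.

\begin{theorem}\label{t.linear}
There is a group generated by an automaton of linear activity, and a
centered measure on it, for which $\lim|Z_n|/n>0$ with probability $1$.
\end{theorem}

Theorem \ref{t.slln} is proved in Sections \ref{s.rec} and \ref{s.ent}, and
the other three theorems in Sections \ref{s.laps}, \ref{s.speed} and
\ref{s.counter}, respectively.

The argument of Bartholdi and Vir\'ag was recast in terms of entropy by
\citet{k05}. It was extended to special walks on groups containing all
bounded and all linear-activity automata groups by \citet{bkn} and
\citet{aav}. The closest results to Theorem \ref{t.slln} are those of
\citet{aamv}, for symmetric finitely supported measures on groups of bounded
type, and of \citet{mnz}, for symmetric measures with a finite moment of
order $p>1$ on bounded automata groups (they also treat many other
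contracting groups). Both use electrical networks, and hence symmetry. From
these papers we take the idea of bounding entropy by counting long journeys
in Schreier graphs.

Limit ends in Schreier graphs were used to produce non-trivial boundaries by
\citet{k17} and \citet{stankov}; the point of Theorem \ref{t.boundary} is
that on $B$ they give the whole boundary. The Schreier graphs of $B$ were
classified by \citet{ddmn}, and we reprove the little that we need.

\section{Recurrence of centered walks}\label{s.rec}

For $G=Y=\Z$, the following is the theorem of \citet{cf}. When $G$ acts on a
set $Y$, we write $Pf(\eta)=\sum_g\mu(g)f(\eta g^{-1})$ for functions $f$ on
$Y$.

\begin{proposition}\label{p.rec}
Suppose that $Y$ is an increasing union of finite sets $F_j$ with
$\sup_j\#(F_j\triangle F_js)<\infty$ for all $s\in S$. If $\mu$ is centered,
then for every $\xi\in Y$ the chain $\xi Z_n$ almost surely visits each
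point of the orbit of $\xi$ infinitely often.
\end{proposition}

\begin{proof}
Suppose that $\xi$ is transient, and let $f(\eta)=\sum_n\pr(\xi Z_n=\eta)$.
Then $f-Pf=\one_\xi$. Since $f(\eta)$ is also the expected number of visits
to $\xi$ by the chain with steps $g_i^{-1}$ started at $\eta$, we have
$0\le f\le f(\xi)<\infty$.

Write $\nabla_gf(\eta)=f(\eta)-f(\eta g^{-1})$. For $0<\lambda<1$ the
summable function $f_\lambda=\sum_n\lambda^nP^n\one_\xi$ satisfies
$\lambda(f_\lambda-Pf_\lambda)=\one_\xi-(1-\lambda)f_\lambda$, so
$$
\frac12\sum_g\mu(g)\|\nabla_gf_\lambda\|_2^2
=\langle f_\lambda,f_\lambda-Pf_\lambda\rangle\le f(\xi)/\lambda .
$$
By Fatou's lemma $\nabla_gf\in\ell^2(Y)$ for $g$ in the support of $\mu$,
and therefore for all $g\in G$.

Consider the flux $\Phi_j(g)=\sum_{F_j}\nabla_gf$. We have
$|\Phi_j(g)|\le f(\xi)\,\#(F_j\triangle F_jg^{-1})\le C|g|$, and
$$
\Phi_j(gh)-\Phi_j(g)-\Phi_j(h)
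=\sum_{F_jh^{-1}}\nabla_gf-\sum_{F_j}\nabla_gf .
$$
The right side tends to $0$, because the sets $F_j\triangle F_jh^{-1}$ have
bounded size and eventually miss any given point. So along a subsequence
$\Phi_j$ converges pointwise to a homomorphism $\Phi:G\to\R$. But
$\ev\Phi_j(g_1)=\sum_{F_j}(f-Pf)=1$ for large $j$. Dominated convergence
gives $\ev\Phi(g_1)=1$, a contradiction.

Thus all points are recurrent. Accessibility is then a symmetric relation,
so its classes are the orbits of $G$.
\end{proof}

In the rest of this section and in the next, $G$ is a non-trivial group as
in Theorem \ref{t.slln}. Fix a finite non-empty set of rays $\Sigma$ and a
number $K$ that serve in the definition of bounded type for all $s\in S$.
Let $\eta_k$ denote the vertex of level $k$ on the ray $\eta$. Note that for
$k\ge K$ and $s\in S$,
\begin{equation}\label{e.active}
s[\eta_k]=1\quad\mbox{unless $\eta_{k-K}$ lies on a ray of $\Sigma$.}
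\end{equation}

\begin{lemma}\label{l.cut}
The set $Y=\Sigma G$ satisfies the hypothesis of Proposition \ref{p.rec}.
\end{lemma}

\begin{proof}
For $j\ge K$, let $F_j$ consist of the rays of $Y$ that agree with some ray
of $\Sigma\cup\Sigma S$ after the first $j$ letters. By \eqref{e.active}, a
generator changes only finitely many letters of a ray outside $\Sigma$, so
the $F_j$ exhaust $Y$. If $\eta\in F_j$ and $\eta s\notin F_j$, then
$s[\eta_j]\ne1$. This leaves a bounded number of choices for $\eta_j$, and
there are at most $\#(\Sigma\cup\Sigma S)$ choices for the rest of $\eta$.
\end{proof}

\section{From recurrence to the strong law}\label{s.ent}

We begin with facts that hold on any finitely generated group when $\mu$ has
finite first moment. The speed $\lim|Z_n|/n$ exists almost surely and in
$L^1$, and is constant, by Kingman's theorem. The entropy increments
$H(Z_{n+1})-H(Z_n)$ decrease to a limit $h(\mu)$, and $\mu$ is Liouville if
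and only if $h(\mu)=0$ \citep{der,kv}. The next lemma is due to \citet{kl};
we include the short proof.

\begin{lemma}\label{l.kl}
If $\mu$ is Liouville and has finite first moment, then the speed equals
$\ev\phi(g_1)$ for some homomorphism $\phi:G\to\R$ with $|\phi(g)|\le|g|$.
\end{lemma}

\begin{proof}
Passing to $(\mu+\delta_1)/2$ halves both sides and preserves harmonic
functions, so assume $\mu(1)>0$. The mutual information of $g_1$ and
$Z_{n+1}$ is $H(Z_{n+1})-H(Z_n)$, which tends to $0$. By Pinsker's
inequality, the total variation distance between the laws of $gZ_n$ and
$Z_n$ tends to $0$ for $g$ in the support, and so for all $g$. Hence
$\phi_n(g)=\ev(|gZ_n|-|Z_n|)$ satisfies
$\phi_n(gh)-\phi_n(g)-\phi_n(h)\to0$. Also $|\phi_n(g)|\le|g|$ and
$\sum_g\mu(g)\phi_n(g)=\ev|Z_{n+1}|-\ev|Z_n|$. Take for $\phi$ a limit point
of the Ces\`aro averages of the $\phi_n$.
\end{proof}

We will run the walk one letter at a time. Fix a shortest word for each
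group element, and spell out $g_1g_2\cdots$ as $s_1s_2\cdots$ with
$s_t\in S$. Put $W_t=s_1\cdots s_t$ and $L_n=|g_1|+\cdots+|g_n|$, so that
$Z_n=W_{L_n}$. The word {\it time} refers to the index $t$. If a property of
$t$ is determined by the sequence $s_{t+1},s_{t+2},\ldots$, its {\it rate}
is the expected number of times $0\le t<L_1$ that have it. The number of
such times before $L_n$, divided by $n$, has the rate as its mean, and by
the ergodic theorem also as its almost sure limit.

To bound entropy we use Gibbs' inequality in the following form. Suppose
that a random string over a finite alphabet always ends at its $M$th comma,
where $M$ is fixed. Then for any probability vector $p$ on the alphabet,
\begin{equation}\label{e.code}
H(\mbox{string})\le\ev\sum_i\log\frac1{p(i\mbox{th symbol})}.
\end{equation}

The following lemma is a form of the local finiteness of the groupoid of
directed automorphisms in \citet{aamv}, and its proof is theirs.

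\begin{lemma}\label{l.local}
There is a constant $q_0$ with the following property. Let $F$ be a finite
set of rays, and let $k$ be large enough in terms of $F$. Consider all
$\xi\in\Sigma$ and all words $w$ over $S$ such that the path of $\xi$ under
$w$ stays in $F$ and ends in $\Sigma$. Then $w[\xi_k]$ takes at most $q_0$
values.
\end{lemma}

\begin{proof}
For a ray $\eta=x_1x_2\ldots$, let $\rho_\eta$ be the automorphism that adds
$x_i$ modulo $d_i$ to the $i$th letter of a word whenever all earlier
letters of that word are $0$. It maps $0^\infty$ to $\eta$, its sections off
$0^\infty$ are trivial, and $\rho_\eta[0^k]$ depends only on
$x_{k+1}x_{k+2}\ldots$. The elements
$c(\eta,g)=\rho_\eta g\rho_{\eta g}^{-1}$ fix $0^\infty$ and satisfy
$c(\eta,gh)=c(\eta,g)c(\eta g,h)$.

Let $D$ be the group of automorphisms that fix $0^\infty$ and have sections
of depth at most $K$ off this ray. It is a direct product of finite groups
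of bounded order, hence locally finite. For $\eta\in\Sigma$ and $s\in S$,
choose an element of $D$ that has the same section as $c(\eta,s)$ at $0^k$
for large $k$. These elements generate a finite group $\Lambda$. For
$\eta\notin\Sigma$, we have $c(\eta,s)[0^k]=1$ for large $k$ by
\eqref{e.active}. So if $k$ is large, then $c(\eta,s)[0^k]$ lies in the
group $\Lambda[0^k]$ for all $\eta\in F$ and $s\in S$. Therefore
$$
w[\xi_k]\in\rho_\xi[0^k]^{-1}\,\Lambda[0^k]\,\rho_{\xi w}[0^k],
$$
and we can take $q_0=(\#\Sigma)^2\,\#\Lambda$.
\end{proof}

\begin{proposition}\label{p.ent}
If $\mu$ is centered, then $h(\mu)=0$.
\end{proposition}

\begin{proof}
For $\xi\in\Sigma$ and $t\ge0$, the {\it trip} $(\xi,t)$ is the path
$\xi,\,\xi s_{t+1},\,\xi s_{t+1}s_{t+2},\ldots$ up to its first return to
$\Sigma$. Apply Proposition \ref{p.rec} and Lemma \ref{l.cut} from the end
of the step of the walk that contains $s_{t+1}$. They show that almost
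surely every trip is finite.

Given a finite set $F$ with $\Sigma\subset F\subset\Sigma G$, call a trip
{\it long} if it leaves $F$. Let $\delta_F$ be the rate of long trips,
summed over $\xi$. As $\ev L_1<\infty$, dominated convergence gives
$\delta_F\to0$ when $F$ increases to $\Sigma G$.

Fix $F$, and fix $k$ so large that Lemma \ref{l.local} applies and the
vertices $\xi_k$, $\xi\in\Sigma$, are distinct. Call these vertices
{\it marked}. A trip that starts before $L_n$ is {\it bad} if it is long or
does not end before $L_n$. The bad trips that are not long occupy distinct
points of $F$ at time $L_n$. So the expected number of bad trips is at most
$n\delta_F+\#F$.

For $v$ of level $k$ we have $Z_n[v]=\prod_{t<L_n}s_{t+1}[vW_t]$, and a
factor has depth at most $K$ unless $vW_t$ is marked. We cut this product
into an initial piece of depth at most $K$, followed by {\it rounds}. A
round begins at a time $t<L_n$ at which $vW_t=\xi_k$ is marked. It follows
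the ray $\xi$ through successive trips, starting with $(\xi,t)$, until a bad
trip begins. It then takes the first letter of this bad trip, and continues
until the image of $v$ is marked again, or until time $L_n$.

The product over a round is one of the $q_0$ elements of Lemma
\ref{l.local}, times a section of a generator at a marked vertex, times an
element of depth at most $K$. It therefore lies in a set of at most $q$
elements, where $q$ does not depend on $F$ or $k$. Different rounds use
different bad trips, since a trip $(\xi',t')$ determines
$v=\xi'_kW_{t'}^{-1}$.

Now $Z_n$ is determined by its action on level $k$, the initial pieces, and
the string that lists the products over the rounds, with a comma after each
$v$. By \eqref{e.code} with $p$ uniform,
$$
H(Z_n)\le n\delta_F\log(q+1)+C_{F,k}.
$$
Divide by $n$, let $n\to\infty$, and then let $F$ increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.slln}]
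A centered measure is Liouville by Proposition \ref{p.ent}, and has speed
$0$ by Lemma \ref{l.kl}. Conversely, if $|Z_n|/n\to0$, then $|g_n|/n\to0$,
so $\ev|g_1|<\infty$ by the Borel--Cantelli lemma. A homomorphism
$\phi:G\to\R$ is Lipschitz, so $\ev\phi(g_1)=\lim\phi(Z_n)/n=0$.
\end{proof}

\section{Laps around the basilica}\label{s.laps}

In this section and the next, $G=B$ and $\mu$ has finite first moment. Let
$k\ge4$ be even, let $\Gamma^k$ be the Schreier graph on level $k$, and put
$o=1^k$ and $R=2^{k/2}$. We have $a[o]=a$ and $b[o]=b$, and all other
sections of $a$ and $b$ on this level are trivial.

\begin{lemma}\label{l.cactus}
The $a$-cycle and the $b$-cycle through $o$ have length $R$. If the edges of
one of them are deleted from $\Gamma^k$, its vertices lie in different
components.
\end{lemma}

\begin{proof}
The first claim follows by induction from $a=(1,b)$ and $b^2=(a,a)$. Since
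$ab=(1,ba)\eps$ and $ba$ is conjugate to $ab$, the element $ab$ is
transitive on each level, so $\Gamma^k$ is connected. The total number $c_i$
of cycles of $a$ and of $b$ on level $i$ satisfies $c_0=2$ and
$c_i=c_{i-1}+2^{i-1}$, so $c_k=2^k+1$. Form a graph on these cycles in which
each vertex of $\Gamma^k$ gives an edge between its $a$-cycle and its
$b$-cycle. This graph is connected and has $2^k$ edges, so it is a tree. The
second claim follows.
\end{proof}

Place a particle at each vertex $v$ of $\Gamma^k$, and move it along $vW_t$.
At each time $t$ exactly one particle is at $o$, and it starts an excursion
with the letter $s=s_{t+1}$. By Lemma \ref{l.cactus} there are two ways for
the excursion to end. The particle may come back along the edge by which it
left, and then the product of the sections that it has met is $1$. Or it may
go once around the cycle, and then the product is $s$. In the second case we
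call the excursion a {\it lap of type} $s$. Thus
\begin{equation}\label{e.laps}
Z_n[v]=p_v\,w_v\,p'_v,\qquad |p_v|,|p'_v|\le1,
\end{equation}
where the word $w_v$ lists the types of the laps that the particle has
completed by time $L_n$. The factors $p_v$ and $p_v'$ come from its path
before the first and after the last visit to $o$.

A lap takes at least $R$ letters. An excursion from $1^\infty$ in $\Gamma$
projects, for large $k$, to an excursion in $\Gamma^k$ that is too short to
be a lap. So it returns along the edge by which it left, which shows that
the four components $\Gamma_s$ are indeed distinct.

Let $J_k(s)$ be the rate of the times at which a lap of type $s$ starts.
Each letter $s^{\pm1}$ carries exactly one particle across any given edge
labelled $s$. Counting signed crossings of an edge of the cycle gives
\begin{equation}\label{e.net}
J_k(s)-J_k(s^{-1})=m_s .
\end{equation}
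Our main estimate says that there are few laps against the drift.

\begin{proposition}\label{p.back}
If $m_s\le0$, then $J_k(s)\to0$ as $k\to\infty$. If $m_s<0$ and $\mu$ has
finite second moment, then $2^{k/2}J_k(s)\to0$.
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $k$. Put $J=J_k(s)$, $z_j=os^j$ for
$0\le j<R$, and $\tau(r)=\sum_{|g|>r}\mu(g)|g|$. After the edges of the
cycle $(z_j)$ are deleted, each vertex $v$ is in the component of exactly
one $z_j$; put $\hgt(v)=\min(j,R-j)$. This height changes only along the
edges of the cycle, and then by $1$.

Extend the sequence of steps to negative indices. Colour a particle red
while it is away from $o$ on an excursion that began with the letter $s$.
Let $u(v)$ be the probability that the particle at $v$ is red at time $0$.
The colours at time $0$ are independent of $g_1$, and those at time $L_1$
have the same law. A particle keeps its colour unless it touches $o$, so
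\begin{equation}\label{e.harm}
\sum_v|u-Pu|(v)\le\ev|g_1|+1,\qquad
\sum_{\hgt(v)>r}|u-Pu|(v)\le\tau(r).
\end{equation}
We use two energies,
\begin{align*}
\cE(r)&=\sum_{\hgt(v)\ge r}\ \sum_{s'\in S}(u(vs')-u(v))^2,\\
\cD(r)&=\sum_{\hgt(v)\ge r}\ \sum_g\mu(g)(u(vg^{-1})-u(v))^2 .
\end{align*}
Each generator is a product of elements of the support and their inverses.
Hence $\cE(5r)\le C\cD(4r)$ for $r$ larger than a constant, and by
\eqref{e.harm}
$$
\cE(0)\le C\cD(0)=2C\langle u,u-Pu\rangle\le C'.
$$

Let $\hgt(z_j)>r\ge1$. The signed number of times that a red excursion
crosses the edge from $z_j$ to $z_{j+1}$ is $1$ for a lap and $0$ otherwise,
and for a part of an excursion it is at most $1$ in absolute value. By
stationarity, $J$ is therefore the expected signed number of red crossings
of this edge during one step $g$.

Each letter $s^{\pm1}$ of $g$ carries across this edge the particle that
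started the step at $z_jh^{-1}$. Here $h$ is the prefix of $g$ that ends
just before the letter $s$, or just after the letter $s^{-1}$; these
prefixes are distinct since the word is reduced. If $|g|\le r$, this
particle has not touched $o$ during the step, so it is red with probability
$u(z_jh^{-1})$. Comparing each crossing with $u(z_j)$, and using $m_s\le0$,
we get
\begin{equation}\label{e.flux}
J+|m_s|u(z_j)\le
\sum_{|g|\le r}\mu(g)\sum_h|u(z_jh^{-1})-u(z_j)|+\tau(r),
\end{equation}
where from now on $h$ runs over the $|g|$ non-empty prefixes of $g$. The
paths of the $z_j$ under $h^{-1}$ occupy distinct vertices at each moment,
so
\begin{equation}\label{e.paths}
\sum_j(u(z_jh^{-1})-u(z_j))^2\le|h|^2\cE(0).
\end{equation}
For $R\ge10r$, averaging \eqref{e.flux} over the admissible $j$ gives
$J\le Cr^2R^{-1/2}+\tau(r)$. This proves the first claim.

Now let $m_s<0$ and $\ev|g_1|^2<\infty$, so that $r\tau(r)\to0$. For
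$R\ge10r$ put
$$
I=\{j:3r\le\hgt(z_j)\le4r\},\qquad U=\sum_{j\in I}u(z_j)^2,
$$
so that $\#I=2r+2$. If $|h|\le r$ and the sum in \eqref{e.paths} is
restricted to $I$, then $\cE(0)$ can be replaced there by $\cE(r)$. Taking
the $\ell^2(I)$ norm of \eqref{e.flux} gives
\begin{equation}\label{e.JU}
rJ^2+U\le C\left(\cE(r)+r\tau(r)^2\right).
\end{equation}

Next we bound the energy in terms of $U$. Let $\chi$ be $0$ at heights up to
$3r$, be $1$ at heights from $4r$ on, and be linear in the height in
between. Multiply the identity
$$
\sum_g\mu(g)(u(vg^{-1})-u(v))^2=\left(P(u^2)-u^2+2u(u-Pu)\right)(v)
$$
by $\chi(v)$ and sum over $v$. With \eqref{e.harm} this yields
$$
\cD(4r)\le\sum_g\mu(g)\sum_vu(v)^2(\chi(vg)-\chi(v))+2\tau(r).
$$
A letter that changes the value of $\chi$ at a particle changes it by $1/r$,
and brings the particle to some $z_j$ with $j\in I$. So the inner sum is at
most $r^{-1}\sum_h\sum_{j\in I}u(z_jh^{-1})^2$. This is always at most
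$4|g|$, and for $|g|\le r$ it is at most $2r^{-1}|g|(U+|g|^2\cE(r))$. By
\eqref{e.JU}, for $r$ larger than a constant,
$$
\cE(5r)\le\frac Cr\Big(1+\sum_{|g|\le r}\mu(g)|g|^3\Big)\cE(r)+C\tau(r).
$$
The coefficient of $\cE(r)$ tends to $0$ as $r\to\infty$, since the second
moment is finite.

Let $e_i$ be the supremum of $5^i\cE(5^i)$ over all $k$ with
$R\ge10\cdot5^i$. We have shown that $e_i<\infty$ and that
$e_{i+1}\le e_i/2+o(1)$, so $e_i\to0$. Finally, use \eqref{e.JU} with the
largest $r=5^i\le R/10$. It gives
$(rJ)^2\le C(e_i+r^2\tau(r)^2)\to0$, and $r>R/50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.boundary}]
The configuration $\omega$ is a shift-invariant and $B$-equivariant function
of the path $(Z_n)$, so it defines a quotient of the Poisson boundary. By
the criterion of \citet[Section 4]{k00}, for a measure of finite entropy
such a quotient is the whole boundary if $H(Z_n\mid\omega)/n\to0$.

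Call $t$ an {\it exit} if the path
$1^\infty s_{t+1},\,1^\infty s_{t+1}s_{t+2},\ldots$ in $\Gamma$ never
visits $1^\infty$. If a lap in $\Gamma^k$ starts at $t$ but $t$ is not an
exit, then the first return of this path takes a finite number of letters
that is at least $R$. By dominated convergence, the rate $\delta_k$ of such
times tends to $0$.

Given $\omega$, we try to guess the word $w_v$ in \eqref{e.laps} letter by
letter. Suppose that particle $v$ starts a lap at time $t$. The section
$q=W_t[v]$ is the product of $p_v$ and the types of its earlier laps, so we
know $q$, although we do not know $t$. The ray $\xi=v(1^\infty q^{-1})$
satisfies $\xi W_t=1^\infty$. If $t$ is an exit, then $\omega(\xi)=s_{t+1}$,
which is the type of the lap. So we guess $\omega(\xi)$, and the expected
number of wrong guesses, for all particles together, is at most $n\delta_k$.

Record each lap by the symbol ``right'' if it is guessed correctly, and by
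its type otherwise, with a comma after each $v$. Together with $\omega$, the
action of $Z_n$ on level $k$ and the elements $p_v,p'_v$, this string
determines $Z_n$. There are at most $L_n$ laps. Apply \eqref{e.code} with
weight $1-5\gamma$ on ``right'' and $\gamma$ on each of the other five
symbols:
\begin{equation}\label{e.cond}
H(Z_n\mid\omega)\le
n\,\ev|g_1|\log\frac1{1-5\gamma}+n\delta_k\log\frac1\gamma+C_{k,\gamma}.
\end{equation}
Divide by $n$, and let $n\to\infty$, $k\to\infty$ and $\gamma\to0$ in this
order. This identifies the boundary.

If $m_am_b=0$, there is $s_0\in S$ such that $m_s\le0$ for all $s\ne s_0$.
Now ignore $\omega$ and always guess $s_0$. The rate of errors is
$\sum_{s\ne s_0}J_k(s)$, which tends to $0$ by Proposition \ref{p.back}. The
bound \eqref{e.cond}, with this rate in place of $\delta_k$, holds for
$H(Z_n)$. So $h(\mu)=0$.

If $m_am_b\ne0$, then two letters $s$ have $m_s>0$. For each of them, by
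\eqref{e.net}, the exits with $s_{t+1}=s$ have rate at least $m_s-\delta_k$,
which is positive for large $k$. So with positive probability $\omega$ takes
the value $s$ somewhere. Suppose that $\omega$ were almost surely equal to a
fixed $\omega_0$. Conditioning on the first step gives
$\omega_0(\xi)=\omega_0(\xi g)$ for all $\xi$ and all $g$ in the support of
$\mu$. Then $\omega_0$ is constant on $\Gamma$, and cannot take two values.
\end{proof}

\section{The speed on the basilica group}\label{s.speed}

The fractal norm $\nu(g)$ of \citet{bv} is the minimum of
$\#\Pi-1+\sum_{v\in\Pi}|g[v]|$, where $\Pi$ is the set of leaves of a finite
rooted subtree in which every vertex has zero or two children.

\begin{proposition}\label{p.nu}
With probability $1$, $\lim\nu(Z_n)/n=|m_a|+|m_b|$.
\end{proposition}

\begin{proof}
We have $\alpha(g)=\beta(g[0])+\beta(g[1])$ and
$\beta(g)=\alpha(g[0])+\alpha(g[1])$. So
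$\nu\ge|\alpha|+|\beta|$, which gives the lower bound. Taking level $k$ for
$\Pi$ and using \eqref{e.laps}, we get
$\limsup\nu(Z_n)/n\le\sum_sJ_k(s)$. By \eqref{e.net} and Proposition
\ref{p.back}, this sum tends to $|m_a|+|m_b|$.
\end{proof}

For the word length we have to build a short word from the sections. Let
$N_s(w)$ be the number of occurrences of the letter $s\in S$ in the word
$w$. It is important in the next lemma that $s$ and $s^{-1}$ are counted
separately.

\begin{lemma}\label{l.lift}
Suppose that $g\in B$ fixes level $k$, and that its sections there are given
by words $w_v$. Then $g$ is given by a word $w$ such that
$$
N_s(w)\le2^{k/2}\sum_vN_s(w_v)+C_k\qquad\mbox{for all }s\in S.
$$
\end{lemma}

\begin{proof}
It suffices to show that an element $(w_0,w_1)$ of $B$ is given by a word
$w$ such that, for both signs,
$$
N_{a^{\pm1}}(w)\le\sum_iN_{b^{\pm1}}(w_i),\qquad
N_{b^{\pm1}}(w)\le2\sum_iN_{a^{\pm1}}(w_i)+1 .
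$$
Indeed, $k$ iterations of this double each count $k/2$ times.

The stabilizer of the first level is generated by $a=(1,b)$,
$bab^{-1}=(b,1)$ and $b^2=(a,a)$, so $\alpha(w_0)=\alpha(w_1)=:A$. Passing
to inverses, we may assume $A\ge0$. Cut $w_i$ at the letters where the
exponent sum of $a$ first reaches $1,\ldots,A$:
$$
w_i=x_{i,0}\,a\,x_{i,1}\,a\cdots a\,x_{i,A},\qquad\alpha(x_{i,l})=0 .
$$
The substitution $\sigma:a\mapsto b^2,\ b\mapsto a$ satisfies
$\sigma(x)=(a^{\alpha(x)},x)$. Hence the word
$y_l=\sigma(x_{1,l})\,b\,\sigma(x_{0,l})$ satisfies
$y_lb^{-1}=(x_{0,l},x_{1,l})$ and $y_lb=(x_{0,l}a,x_{1,l}a)$. Take
$$
w=y_0b\,y_1b\cdots y_{A-1}b\,y_Ab^{-1}.
$$
Then $N_b(w)=2A+1+2\sum_i(N_a(w_i)-A)$, and the other three bounds hold with
equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.speed}]
The speed is at least $|m_a|+|m_b|$, because $|g|\ge|\alpha(g)|+|\beta(g)|$.
If $m_am_b=0$, then $\mu$ is Liouville by Theorem \ref{t.boundary}. By Lemma
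\ref{l.kl} the speed is $\phi(a)m_a+\phi(b)m_b\le|m_a|+|m_b|$.

Otherwise choose $s\in\{a^{\pm1}\}$ and $s'\in\{b^{\pm1}\}$ with
$m_s,m_{s'}<0$. The length of any word $w$ is at most
$|\alpha(w)|+|\beta(w)|+2N_s(w)+2N_{s'}(w)$. Multiply $Z_n$ by an element
from a fixed finite set so that the product fixes level $k$, and apply Lemma
\ref{l.lift} and \eqref{e.laps}. We get
$$
\lim|Z_n|/n\le|m_a|+|m_b|+2\cdot2^{k/2}\left(J_k(s)+J_k(s')\right).
$$
The last term tends to $0$ by Proposition \ref{p.back}.
\end{proof}

\section{A linear-activity example and remarks}\label{s.counter}

The long-range group, studied by \citet{aav}, is generated by
$$
x=(1,x)\eps,\qquad y=(y,x).
$$
This automaton has linear activity: $y$ has $k+1$ non-trivial sections on
level $k$. Reading rays as $2$-adic integers, we get an action on $\Z$. The
element $x$ adds $1$, while $y$ fixes $0$ and adds $2^{j+1}$ on the
{\it lane} $2^j(2\Z+1)$, for each $j\ge0$.

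Let $N$ be a random integer with
$$
\pr(N=-n)=c_0\,n^{-2}(\log n)^{-6/5},\qquad n\ge2,
$$
and with the remaining mass at $1$, where $c_0$ is chosen so that $\ev N=0$.
Let $\mu$ be the average of the laws of $x^N$ and $y^N$. It is centered.
Each lane alone carries a recurrent walk, but the truncated means of the
lanes add up.

\begin{proposition}\label{p.trans}
The chain $0Z_n$ on $\Z$ is transient.
\end{proposition}

\begin{proof}
Let $\psi(\theta)=1-\ev e^{iN\theta}$ and $\ell(\theta)=\log(10/|\theta|)$.
Then $\psi'$ is bounded, $|\psi|^2\le2\Re\psi$, and
\begin{equation}\label{e.psi}
\Re\psi\asymp|\theta|\ell^{-6/5}\ \mbox{ on }[-\pi,\pi],\qquad
-\Im\psi\ge c\,\theta\ell^{-1/5}\ \mbox{ on }(0,\pi/2].
\end{equation}
The first estimate follows by splitting $\ev(1-\cos N\theta)$ at
$|N|=1/|\theta|$. For the second, $\ev N=0$ gives
$-\Im\psi=\sum_{n\ge2}\pr(N=-n)(n\sin\theta-\sin n\theta)$. All terms are
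non-negative, and we keep those with $n\sin\theta\ge2$.

For $u\in\ell^1(\Z)$ put $\hat u(\theta)=\sum u(n)e^{in\theta}$ and
$Q(u)=\frac1{2\pi}\int_{-\pi}^\pi|\hat u|^2\Re\psi$. By \eqref{e.psi} and
the Cauchy--Schwarz inequality, for $A\subset[-\pi,\pi]$,
\begin{equation}\label{e.cs}
\int_A|\hat u|\le C\,Q(u)^{1/2}
\Big(\int_A\frac{\ell^{6/5}}{|\theta|}\Big)^{1/2}.
\end{equation}
For $\delta>0$ let $f=\sum_n2^n(2+\delta)^{-n-1}P^n\one_0$, so that
$\delta f+2(f-Pf)=\one_0$. We must bound $f(0)$ independently of $\delta$.
Put $f_j(m)=f(2^j(2m+1))$. The Fourier transform of the restriction of $f$
to lane $j$ is $\varphi_j(\theta)=e^{i2^j\theta}\hat f_j(2^{j+1}\theta)$.
Write $\psi_j(\theta)=\psi(2^{j+1}\theta)$. Pairing the equation for $f$
with $f$, and taking its Fourier transform, we get
\begin{equation}\label{e.eq}
Q(f)+\sum_jQ(f_j)\le f(0),\qquad
(\delta+\psi)\hat f+\sum_j\psi_j\varphi_j=1 .
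\end{equation}

Let $I_k=[\pi2^{-k-1},\pi2^{-k}]$, so that
$\pi f(0)=\sum_{k\ge0}\Re\int_{I_k}\hat f$. Any fixed number of terms
contributes at most $Cf(0)^{1/2}$, by \eqref{e.cs}. So consider only large
$k$, for which $k'=k-\lceil10\log_2k\rceil\ge k/2$. On $I_k$ put
$$
\Psi=\delta+\psi+\sum_{j<k'}2^{-j-1}\psi_j .
$$
By \eqref{e.psi} and the bound on $\psi'$,
\begin{equation}\label{e.Psi}
\delta\le\Re\Psi\le\delta+C\theta,\qquad
|\Im\Psi|\ge c\,\theta k^{4/5},\qquad|\Psi'|\le Ck .
\end{equation}
We rewrite the equation in \eqref{e.eq} as
$$
\hat f=\frac1\Psi
-\sum_{j<k'}\frac{2^{-j-1}\psi_j}\Psi\,(2^{j+1}\varphi_j-\hat f)
-\sum_{k'\le j<k}\frac{\psi_j\varphi_j}\Psi
-\sum_{j\ge k}\frac{\psi_j\varphi_j}\Psi ,
$$
and estimate the contributions of these four parts to $f(0)$.

For the first part, \eqref{e.Psi} gives
$\Re(1/\Psi)\le\delta/(\delta^2+c\theta^2)+C\theta^{-1}k^{-8/5}$. The
integrals of this over the $I_k$ have a bounded sum.

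In the second part the coefficients $2^{-j-1}\psi_j/\Psi$ are bounded, and
$$
2^{j+1}\varphi_j(\theta)-\hat f(\theta)
=\sum_{0<p<2^{j+1}}(-1)^p\hat f(\theta+\pi p2^{-j}).
$$
The intervals $I_k+\pi p2^{-j}$ are disjoint modulo $2\pi$, and their
distance from $2\pi\Z$ is at least $\pi2^{-j-1}\min(p,2^{j+1}-p)$. Applying
\eqref{e.cs} to their union, we see that term $j$ contributes at most
$C(2^{j-k}k^3Q(f))^{1/2}$. The sum over $j<k'$ is at most
$Ck^{-7/2}f(0)^{1/2}$, which is summable in $k$.

In the third part, a change of variables and \eqref{e.cs} bound the
contribution of term $j$ by
$$
Ck^{-4/5}\int_{I_{k-j-1}}|\hat f_j|\le Ck^{-4/5}(\log k)\,Q(f_j)^{1/2}.
$$
A given $j$ occurs for $O(\log j)$ values of $k$, all between $j$ and $2j$.
Its total contribution is thus at most $Cj^{-3/5}Q(f_j)^{1/2}$.

In the fourth part, $\psi_j\varphi_j$ changes sign under translation by
$\pi2^{-j}$. So its integral over any interval has absolute value at most
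$$
C2^{-j}\int_{-\pi}^\pi|\psi\hat f_j|\le C2^{-j}Q(f_j)^{1/2}.
$$
By \eqref{e.Psi}, the supremum and the total variation of $1/\Psi$ on $I_k$
are at most $C2^kk^{-3/5}$. Integrating by parts, we find that term $j$
contributes at most $C2^{k-j}k^{-3/5}Q(f_j)^{1/2}$. The sum over $k\le j$ is
again at most $Cj^{-3/5}Q(f_j)^{1/2}$.

Finally $\sum_{j\ge1}j^{-3/5}Q(f_j)^{1/2}\le Cf(0)^{1/2}$ by \eqref{e.eq}.
Altogether $f(0)\le C+Cf(0)^{1/2}$, with $C$ independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.linear}]
We use the stabilization of germs, as in \citet{erschler} and \citet{av}.
For a word $w$, let $\kappa(w)$ be the exponent sum of those letters
$y^{\pm1}$ that are applied while the image of $0$ is at $0$. By induction
on the length of $w$, for all large $j$ we have
$(2^j)w=0w+2^j(1+2\kappa(w))$. So $\kappa$ is a function on the group.

By Proposition \ref{p.trans}, $\kappa(Z_n)$ is eventually constant, since a
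step can change it only if $0Z_n=0$. Conditioning on $g_1=y$ shifts the law
of the limit by $1$, so the limit is not deterministic. Hence $\mu$ is not
Liouville and $h(\mu)>0$. Since $H(Z_n)\le C(1+\ev|Z_n|)$ by \eqref{e.code},
the speed is positive.
\end{proof}

\noindent{\bf Example.} The first moment in the Liouville part of Theorem
\ref{t.slln} cannot be replaced by all moments of order $p<1$, even for
symmetric walks on $B$. Take $\mu(a^n)=\mu(b^n)=c\,n^{-2}\log^2(1+|n|)$ for
$n\ne0$. The corresponding walk on $\Z$ is transient by the Chung--Fuchs
criterion. The chain $1^\infty Z_n$ can pass between the two sides
$\Gamma_a\cup\Gamma_{a^{-1}}$ and $\Gamma_b\cup\Gamma_{b^{-1}}$ only by
stopping at $1^\infty$. Each side, together with $1^\infty$, contains a copy
of the network on $\Z$, so it is transient by Rayleigh monotonicity. The
chain therefore ends up on either side with positive probability, and $\mu$
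is not Liouville.
\bigskip

\noindent{\bf A question.} When $m_am_b\ne0$, we do not know whether Theorem
\ref{t.speed} holds with only a first moment, as Proposition \ref{p.nu}
does. The second moment is used only to overcome the factor $2^{k/2}$ in
Lemma \ref{l.lift}.

\end{document}
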